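\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\ph}{\varphi}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\nobreak\noindent}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}\ }

\begin{document}

\title{Level Spacing Of The Laguerre Ensemble At All Temperatures:\\
Summing The Coulomb Fluid Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the probability that $(0,x)$ contains none of the $N$ levels of the
Laguerre ensemble. The Coulomb fluid free energy, with its entropy retained, is
evaluated through an eigenvalue of a confluent Heun operator. It is the first
term of an expansion whose remainder obeys factorial bounds uniformly in $N$,
$\beta$ and $x$. At the hard edge this expansion contains the known large gap
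formula, and continues it into the range $\beta^2\sqrt s=O(1)$, where that
formula fails. We prove that the hard edge expansion is Borel summable, and that
its sum is exactly $E_\beta(0,s)$ for every $\beta>0$ and every $s>0$.
\end{abstract}

\head{Introduction}
Dyson \cite{Dyson} estimated the probability of a long gap in a spectrum by
replacing the levels with a charged fluid and comparing its free energies with
and without the gap. Chen and Manning \cite{CM} applied this idea to the Laguerre
ensemble, whose levels have joint density proportional to
\[
\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_{i=1}^N\lambda_i^\al e^{-\lambda_i},
\qquad\lambda_i>0,\quad\al>-1 .
\]
They solved the fluid equation at $\beta=2$, where the entropy term vanishes, and
included that term to first order for other $\beta$. Let $P_N(x)$ be the
probability that $(0,x)$ is empty, and let
$E_\beta(0,s)=\lim_N P_N(\beta s/8N)$ be its hard edge limit \cite{RR}. In its
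present form the result reads
\begin{equation}\label{old}
\ln E_\beta(0,s)=-\frac{\beta s}8+\al\sqrt s
-\frac{\al(\al+1-\beta/2)}{2\beta}\ln s+\ln C_{\beta,\al}+O(s^{-1/2}).
\end{equation}
The case $\beta=2$ goes back to Tracy and Widom \cite{TW}, and its constant was
established in \cite{Eh,DKV}. Forrester \cite{Fo} treated integer $\al$ and
conjectured the general constant. Ram\'\i rez, Rider and Zeitouni \cite{RRZ}
proved the formula for all $\beta$ and $\al$, with an unknown constant and error
$o(1)$. Recently Liu and Zhang \cite{LZ} obtained the constant and the error
stated in (\ref{old}).

These results keep $\beta$ fixed and let $s\to\infty$, and the general expansion
of Borot and Guionnet \cite{BG} also keeps $\beta$ fixed. At high temperature,
$\beta N$ fixed, the Laguerre fluid without a wall was solved in \cite{ABMV}, and
an expansion to all orders is known for bounded smooth perturbations of the
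Gaussian potential \cite{DG}. The limit $\beta\to0$ has been studied at the soft
edge \cite{AD}, and at the hard edge with $\al+1$ vanishing together with $\beta$
\cite{DM}.

Here we keep the entropy from the start. Put
\begin{equation}\label{par}
\theta=\beta/2,\quad\mu=\al+1,\quad c=\theta N,\quad r=cx,\quad
\Om=1+x+\sqrt r,\quad h=\theta/\Om .
\end{equation}
We obtain two results. The first, Eq.~(\ref{A}), is an expansion of $\ln P_N(x)$
to all orders in
\[
h=\Big(\frac{2(1+x)}\beta+\sqrt{\frac{2Nx}\beta}\,\Big)^{-1},
\]
with error bounds that depend on $\al$ alone. It covers the hard edge, the large
deviations at finite $N$, high temperature, and the crossovers between them. The
second, Eq.~(\ref{B}), turns the hard edge expansion into an identity valid for
all $\beta$ and $s$. To our knowledge both are new.

Our starting point is a parabolic equation of the quantum Painlev\'e type known
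for $\beta$-ensembles \cite{Na,Ru}. We treat it as an adiabatic problem.
Factorial estimates for such problems are familiar in quantum mechanics
\cite{Ne}, and successive corrections to a drift were used at fixed $\beta$ in
\cite{RRZ}. The work here lies in the uniformity of the estimates and in their
extension to complex $\beta$.

We regard $x\ge0$ and $r>0$ as the parameters. The hard edge is $x=0$,
$r=\beta^2s/16$. A dot denotes $d/d\tau$ along the ray $(xe^\tau,re^\tau)$, and a
prime denotes $d/dv$. The constants in $\lesssim$, $\asymp$ and $C$ depend only
on $\al$ and on an exponent $\delta$ fixed below, unless otherwise stated. We
assume $\al\ne0$, since $P_N(x)=e^{-Nx}$ when $\al=0$.

\head{The Coulomb Fluid With A Wall}
Let $(d_i)$ be independent of the levels and have the Dirichlet law with all
parameters $\theta$. Put $\xi=\sum d_i/\lambda_i$ and
$\langle\,\cdot\,\rangle=e^{Nx}{\mathbb E}[\,\cdot\,;\lambda_{\min}>x]$. The
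Dirichlet average of $(1-t\xi)^{-c}$ is $\Pi=\prod(1-t/\lambda_i)^{-\theta}$.
Write $X=\sum(\lambda_i-t)^{-1}$, $X_2=\sum(\lambda_i-t)^{-2}$ and
$X_0=\sum\lambda_i^{-1}$. Integration by parts along the vector field
$(\lambda-x)/(\lambda-t)$, which vanishes at the wall, gives
\[
\Big\langle\Pi\Big\{(t-x)(\theta X^2+X_2+X)+\theta X+N
-\frac{\al+\theta}t\big(xX_0+(t-x)X\big)\Big\}\Big\rangle=0 .
\]
The shift $\lambda_i\to x+\lambda_i$ gives
$\partial_x\langle\Pi\rangle=\langle\Pi\{(\al+\theta)X_0-\theta X\}\rangle$. Hence
\begin{equation}\label{loop}
\theta x\partial_x\langle\Pi\rangle=
\big[t(t-x)(\partial_t^2+\partial_t)-\al(t-x)\partial_t+ct\big]\langle\Pi\rangle .
\end{equation}
For the moments $M_n=\langle\xi^n\rangle$ this says
\[
\theta\dot M_n=x(n+c)(\al-n)M_{n+1}+n(n-1-\al-x)M_n+nM_{n-1}.
\]
Multiply by $\binom\al n v^n$ and sum. By analytic continuation in $v$, the
function $G(v)=\langle(1+v\xi)^\al\rangle$ satisfies
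\begin{equation}\label{pde}
\theta\dot G={\cal H}G,\qquad
{\cal H}=\sigma(\partial_v^2-\partial_v)+(r-\al v)\partial_v+\al v,\qquad
\sigma=v(v+x),
\end{equation}
and $G(0)=e^{Nx}P_N(x)$.

The fluid free energy per level is
\[
{\cal F}(x)=\min_\varrho\Big\{\int(\lambda-\al\ln\lambda)\varrho
-c\iint\ln|\lambda-\lambda'|\,\varrho\varrho+\int\varrho\ln\varrho\Big\},
\]
the minimum being over probability densities on $(x,\infty)$. The entropy has
coefficient $1$, the value at $\beta=0$ of Dyson's $1-\beta/2$; the difference
will be absorbed in the corrections. A minimizer exists by lower semicontinuity,
since the first and last terms form a relative entropy and
$\ln|\lambda-\lambda'|\le\ln(1+\lambda)+\ln(1+\lambda')$. Varying it along the
same vector field shows that $\Pi=\exp\{-c\int\ln(1-t/\lambda)\varrho\}$ satisfies
(\ref{loop}) with $\theta x\partial_x$ replaced by the number
\[
R_0=\al r\int\varrho(\lambda)\,d\lambda/\lambda .
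\]
By the Cifarelli--Regazzoni identity \cite{CR}, $\Pi={\mathbb E}(1-t\xi)^{-c}$,
where now $\xi\in(0,1/x]$ is the mean of $1/\lambda$ under the Dirichlet process
with parameter $c\varrho$. Therefore $g={\mathbb E}(1+v\xi)^\al$ solves
${\cal H}g=R_0g$.

The operator ${\cal H}$ is symmetric with respect to $p(v)\,dv/v$, where
\[
p(v)=\Big(\frac v{v+x}\Big)^c(v+x)^{-\mu}e^{-v},
\qquad p(v)=v^{-\mu}e^{-v-r/v}\ \hbox{ if }x=0 .
\]
The Wronskian identity shows that there is only one positive eigenfunction with
$g(0)=1$ and $g'/g=O((1+v)^{-1/2})$. Thus $R_0$ is the principal eigenvalue of
${\cal H}$. After the shift, $x$ enters the functional only through its first
term. So ${\cal F}$ is locally Lipschitz, with $cx\,\partial_x{\cal F}=r-R_0$.
Translating the minimizer for $x=0$ gives ${\cal F}(0+)={\cal F}(0)$. Consequently
\begin{equation}\label{I}
I:=r-\int_{-\infty}^0R_0(xe^\tau,re^\tau)\,d\tau=c\,[{\cal F}(x)-{\cal F}(0)] .
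\end{equation}
For $x=0$ the first expression will define $I$.

We work with $\ph=G'/G$ and $\ph_0=g'/g$. With
\[
J[\ph]=\sigma(\ph'+\ph^2-\ph)+(r-\al v)\ph+\al v
\]
they satisfy
\begin{equation}\label{ric}
\theta\dot\ph=J[\ph]',\qquad J[\ph_0]=R_0,\qquad
\theta\frac d{d\tau}\ln G(0)=r\ph(0)=:R .
\end{equation}

\step{A first bound.}
Let $\psi=\ph/\al$. Since $\xi\le1/x$, we have $0<\psi\le1/(v+x)$ for $v\ge0$.
Suppose that $\psi$ first touches $2/(v+a)$ from below, where $a=a(\tau)$. At the
contact point $v+2x\le a$. Comparing derivatives in (\ref{ric}) there gives
\[
r\le Ca(1+a)+\theta\dot a .
\]
This includes contact at $v=0$, where $\sigma$ vanishes and the coefficient of
$\ph'$ in $J[\ph]'$ is $x+r>0$. The inequality is false for
$a=\min\{\gamma r/(\Om+\theta),Kx^2\}$ with $\gamma$ small and $K$ arbitrary,
because $\dot a\le2a$. For small $x$ no contact is possible, so none ever occurs.
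Now let $K\to\infty$. For $\ph_0$ the same argument applies on increasing $a$
from $0$ to $\gamma r/\Om$.

Let $\Sigma$ be the sector $|\arg v|\le\vartheta=1/(4+4|\al|)$, and write
$\rho=|v|$. On the sector twice as wide, $|\arg(1+v\xi)^\al|\le1/2$, so
$|\ph(v)|\lesssim|\ph(\rho)|$. With $\ep=x+r/\Om$ we obtain
\begin{equation}\label{apr}
|\ph_0|\lesssim\frac1{\rho+\ep},\qquad
|\ph|\lesssim\frac1{\rho+\ep}\quad\hbox{if }h\le1 .
\end{equation}
Letting $x\to0$ in this normal family produces $\ph_0$ and $R_0$ at $x=0$. The
limit is continuous at $v=0$, since it is bounded and
$v^2\ph_0'+r\ph_0=R_0+O(v)$.

\head{Corrections To The Free Energy}
Fix $0<\delta<\mu$, and put
\[
W(v)=\Big(\frac{v+\ep}{v+\Om}\Big)^{\delta-1}\frac1{\sqrt{\Om(v+\Om)}},\qquad
\Delta=r+\rho(\rho+x+\mu).
\]
In inequalities $W$ stands for $W(\rho)\asymp|W(v)|$. Since
$\ep\le\Om\le2+2\ep$, there are only two regimes: either $\ep$ is bounded below
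and $\ep\asymp\Om$, or $\ep$ is small and $\Om\asymp1$. In each one checks that
\begin{equation}\label{elem}
rW(0)\lesssim\Delta W,\quad\rho(\rho+\Om)\lesssim\Delta,\quad
\int_0^\rho W\lesssim\rho W,\quad\Om(\rho+x)W\lesssim1+\rho+x .
\end{equation}
For functions continuous on $\Sigma$ and holomorphic inside, define
\[
[U]=\sup\frac{|U|}{\Delta W},\qquad\|w\|=\sup\frac{|w|}W+[\sigma w'] .
\]
By (\ref{elem}),
\begin{equation}\label{alg}
\Big[\int_0^vw\Big]\lesssim\|w\|/\Om,\qquad
[\sigma w\tilde w]\lesssim\|w\|\,\|\tilde w\|/\Om .
\end{equation}

\step{The linearized equation.}
Let $\chi$ be such a function, real on the positive axis, and suppose that
\begin{equation}\label{H}
|\chi|\lesssim(\rho+\ep)^{\delta_*-1}(\rho+\Om)^{-\delta_*},\qquad
\delta_*=\min(\delta,1).
\end{equation}
We have $J[\chi+w]=J[\chi]+\Lambda w+\sigma w^2$, where
$\Lambda w=\sigma w'+(r-\al v-\sigma+2\sigma\chi)w$. Put $f=\exp\int_0^v\chi$. The
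equation $\Lambda w=U-U_*$, with $U_*$ an unknown constant, has the solution
\begin{equation}\label{K}
w={\cal K}U:=\frac1{(v+x)pf^2}\int_0^v(U-U_*)\,pf^2\frac{dt}t,\qquad
U_*=\frac{\int_0^\infty Upf^2\,dt/t}{\int_0^\infty pf^2\,dt/t}.
\end{equation}
It is the only solution that is bounded at $0$ and of polynomial growth, and
$rw(0)=U(0)-U_*$. We claim that
\begin{equation}\label{Kb}
\|{\cal K}U\|\lesssim[U],\qquad|U_*|\lesssim rW(0)[U].
\end{equation}

Take $[U]=1$. By (\ref{H}), $|f(v)|\asymp f(\rho)$, $f\asymp1$ for
$\rho\lesssim\Om$, and beyond that $f$ varies at most like a power of
$\rho+\Om$. The function
\[
H=\frac{vp'}p=\frac{r-v(v+x+\mu)}{v+x}
\]
has one positive zero $v_0\asymp r/\Om$, so $\ep\asymp v_0+x$. Let $A$ be a large
constant and $Z=(\rho+x)W|f|^2$.

For $\rho\le v_0/A$ we have $\Rea H\gtrsim\Delta/(\rho+x)$, while $W$ and $|f|$
are constant up to bounded factors. Integration along the ray gives
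\begin{equation}\label{left}
\int_0^v\Delta W|pf^2|\,|dt/t|\lesssim Z(v)|p(v)| .
\end{equation}
For real $t\ge v\ge Av_0$ we have $-H(t)\gtrsim\Delta/(t+x)$, and
\[
\frac{p(t)}{p(v)}\le\Big[e^{v-t}\Big(\frac{v+x}{t+x}\Big)^\mu\Big]^{1-1/A},
\qquad
\frac{Z(t)}{Z(v)}\lesssim\Big(\frac{t+x}{v+x}\Big)^\delta(1+t-v)^C .
\]
Choose $A$ with $\delta<\mu(1-1/A)$. Then $Z(t)/Z(v)\lesssim(p(v)/p(t))^b$ for
some $b<1$, whence
\begin{equation}\label{right}
\int_v^\infty\Delta Wpf^2\,dt/t\lesssim\int_v^\infty Z\,(-dp)\lesssim Z(v)p(v).
\end{equation}
On $(0,Av_0)$ we have $\Delta W\asymp rW(0)$. Also $t((t+x)p)'\lesssim rp$ on
$(0,v_0)$, so that $(v_0+x)p(v_0)\lesssim r\int_0^{v_0}p\,dt/t$. Together with
(\ref{right}) this proves the bound on $U_*$. Hence $[U-U_*]\lesssim1$, and
(\ref{left}) gives $|w|\lesssim W$ for $\rho\le v_0/A$.

For $\rho\ge v_0/A$ we have $\Delta/(\rho+x)\lesssim1+\rho$. To reach
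$v=\rho e^{i\phi}$, $0\le\phi\le\vartheta$, integrate along the real axis to
$\rho$ and then along the arc. Start from $0$ if $\rho\le v_0$ and from $\infty$
otherwise, so that $p$ increases along the real part of the path. That part
contributes $O((1+\rho)Z(\rho)p(\rho))$. Since $|e^vp(v)|$ increases along the arc,
\[
|w(v)|\lesssim W\,(1+\rho)\Big\{e^{-\rho(1-\cos\phi)}
+\int_0^\phi e^{-\rho(\cos t-\cos\phi)}dt\Big\}.
\]
The lower half of $\Sigma$ is treated alike. Thus $w/W$ is $O(1+\rho)$ in
$\Sigma$ and $O(1)$ on its boundary. By the Phragm\'en--Lindel\"of principle it
is $O(1)$ throughout. The equation then bounds $\sigma w'$, and (\ref{Kb})
follows.

\step{Dependence on the position of the wall.}
Along the ray, $J$ becomes $J+(e^\tau-1)J_1$, where
$J_1[\ph]=xv(\ph'+\ph^2-\ph)+r\ph$. Put
\[
\omega=(\ep/\Om)^{\min(1,\mu-\delta)} .
\]
We show that $\ph_0$ satisfies (\ref{H}), and that $J_1[\ph_0]$ differs from a
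constant by a function with $[\,\cdot\,]\lesssim\omega$. When $\ep$ is bounded
below, (\ref{apr}) and $J[\ph_0]=R_0$ give $\|\ph_0\|\lesssim1$, which suffices.

When $\ep$ is small, let
\[
g^0(v)=\int_0^\infty(t+v)^\al e^{-t}dt,\qquad y=v^\al/g^0,\qquad
\ph^0=(\ln g^0)'=1-y .
\]
Then $|y|\asymp(\rho/(1+\rho))^\al$, and $\chi(v)=\ph^0(v+\ep)$ satisfies
(\ref{H}). From $y'=\al y/v-y+y^2$ we find
\[
J[\chi]-r=-r\Big(1-\frac{\al v}{\Om(v+\ep)}\Big)y(v+\ep),\qquad
J_1[\chi]-r=-\Big(r+\frac{\al xv}{v+\ep}\Big)y(v+\ep).
\]
Both have $[\,\cdot\,]\lesssim\omega$. By (\ref{alg}) and (\ref{Kb}), the map
$w\mapsto-{\cal K}(J[\chi]+\sigma w^2)$ is a contraction on a ball of radius
$O(\omega)$. Its fixed point gives a positive eigenfunction, so by uniqueness
\begin{equation}\label{small}
\|\ph_0-\ph^0(\cdot+\ep)\|\lesssim\omega .
\end{equation}
With (\ref{apr}), this proves both assertions.

From now on $\Lambda$ and ${\cal K}$ are formed with $\chi=\ph_0$. The
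linearization of $J_1$ is bounded from $\|\cdot\|$ to $[\,\cdot\,]$, since
$|xv|\le|\sigma|$. A second contraction argument therefore continues $\ph_0$
holomorphically to a disc $|\tau|<2\tau_0$ of fixed radius, with
$\|\ph_0(\tau)-\ph_0(0)\|\lesssim\omega|\tau|$. A Neumann series continues
${\cal K}$ to the same disc, with the bounds (\ref{Kb}).

\step{The coefficients.}
Substitution of $\sum\theta^j\ph_j$ into (\ref{ric}) gives, for $j\ge1$,
\begin{equation}\label{rec}
\ph_j={\cal K}\Big(\int_0^v\dot\ph_{j-1}-\sigma\sum_{i=1}^{j-1}\ph_i\ph_{j-i}\Big),
\qquad R_j=r\ph_j(0).
\end{equation}
Each $R_j$ is thus found from $g$ by differentiation and quadrature. It depends
on $\al,x,r$, but not on $\beta$ or $\delta$.

Let $n_j=\sup_{|\tau|<\tau_0}(\tau_0-|\tau|)^j\|\ph_j\|$. Cauchy's estimate and
(\ref{alg}) give $n_1\lesssim\omega/\Om$ and, for $j\ge2$,
$\Om n_j\lesssim jn_{j-1}+\sum n_in_{j-i}$. Since
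$\sum_{i=1}^{j-1}i!(j-i)!\le j!$, induction yields, for $j\ge1$ and
$|\tau|\le\tau_0/2$,
\begin{equation}\label{gev}
\|\ph_j\|+\Om^{-1}\|\dot\ph_{j-1}\|\le\omega C^jj!\,\Om^{-j},\qquad
|R_j|\le C^jj!\,\Om^{1-j}(\ep/\Om)^\delta .
\end{equation}
Also $|R_0-r|\lesssim\ep^\delta$ when $\ep$ is small.

Two qualitative facts will be used. The sources in (\ref{rec}) are $O(v)$ at
infinity, so $\ph_j=O(1/v)$ there, locally uniformly in $\tau$. If $x>0$, the
point $v=0$ is a regular singular point of $\Lambda$ with exponent $-c<0$, so the
$\ph_j$ are holomorphic in $(v,\tau)$ near it.

The truncation $\Phi_M=\sum_{j<M}\theta^j\ph_j$ leaves the residual
\[
U_M:=\theta\int_0^v\dot\Phi_M-J[\Phi_M]+r\Phi_M(0)
=\theta^M\int_0^v\dot\ph_{M-1}
-\sigma\sum_{\substack{1\le i,k<M\\ i+k\ge M}}\theta^{i+k}\ph_i\ph_k .
\]
Put $e_M=(C_1|h|)^MM!$, with $C_1$ large. If $M=1$, or if $M|h|\le h_1$ for a
small constant $h_1$, then (\ref{elem}), (\ref{gev}) and Cauchy's estimate give
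\begin{equation}\label{res}
\|\Phi_M-\ph_0\|\lesssim\omega|h|,\qquad[U_M]\le\omega e_M,\qquad
|U_M'|\le e_M(v+\Om)W\quad(v\ge0).
\end{equation}
Here $\theta$ may be complex.

\head{Asymptotic Spacing}
In this section $\delta<\min(1,\mu)$ and $\theta=c/N$. We enclose $\ph$ between
two barriers. Let
\[
\Psi=-{\cal K}\int_0^v(t+\Om)W(t)\,dt,\qquad\hbox{so that}\qquad
(\Lambda\Psi)'=-(v+\Om)W .
\]
By (\ref{Kb}) and holomorphy in $\tau$, $\|\Psi\|+\|\dot\Psi\|\lesssim1$. By
(\ref{K}), ${\cal K}$ sends decreasing functions to nonnegative ones. Direct
differentiation, using $r/\ep\le\Om$, gives $|(\Lambda W)'|\lesssim(v+\Om)W$.
Since $W={\cal K}\Lambda W$, it follows that $\Psi\asymp W$ for $v\ge0$.

Take $\ph_\pm=\Phi_M\pm b\Psi$, where
\[
b=4e_M+b_0\exp\Big(-\gamma\int_{\tau_s}^\tau\frac{d\tau'}h\Big).
\]
Then $\theta|\dot b|\le(Mh+\gamma)\Om b$. The derivative of a product
$\sigma w\tilde w$ is $O(\|w\|\|\tilde w\|(v+\Om)W/\Om)$, by Cauchy's estimate and
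(\ref{elem}). Therefore
\[
\pm\big(\theta\dot\ph_\pm-J[\ph_\pm]'\big)\ge(v+\Om)W\,
\big\{b\,[1-C(Mh+\gamma+b/\Om)]-e_M\big\}>0,
\]
provided that $Mh\le h_1$ and that $h_1$, $\gamma$ and $b_0/\Om$ are small.
Suppose that $\ph_-<\ph<\ph_+$ at $\tau_s$. There can be no first contact at
finite $v$, by the comparison of derivatives used before. There is none at
infinity, since $\ph-\Phi_M=O(1/v)$ while $\Psi\asymp v^{-1/2}$. So the enclosure
persists.

It remains to start it. Let $\Om_0$ be large, let $h_0=h_1/2\Om_0$, and suppose
that $Mh\le h_0$ at the point $\tau=0$ of interest.

If $M\theta>h_1$, then $\Om\ge2\Om_0$. Take $\tau_s=-\ln2$. By (\ref{apr}) and
(\ref{res}), $b_0$ can be a constant independent of $\Om_0$, so $b_0/\Om$ is
small. At $\tau=0$ the second term of $b$ is
$O(e^{-\gamma'/h})=O(C^MM!\,h^M)$, for a constant $\gamma'>0$.

If $M\theta\le h_1$, let $\tau_s\to-\infty$, so that $x\to0$ with $N$ fixed. The
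moments of $1/\lambda_{\min}$ of order less than $\mu$ are finite, so $G$
converges. By (\ref{pde}) its limit is a polynomially bounded solution of
${\cal H}G=0$ with $x=r=0$, hence a multiple of $g^0$. Thus $\ph\to\ph^0$ locally
uniformly on $(0,\infty)$. Choose $\delta<\delta'<\min(1,\mu)$. The inequality
$\xi/(1+v\xi)\le\xi^{\delta'}(v+x)^{\delta'-1}$ gives
$\ph=O((v+x)^{\delta'-1})$ for $v\le1$, with a constant depending on $N$ and
$\beta$. Also $|\ph|\le|\al|/v$. With (\ref{small}) and (\ref{res}) we get
$\sup|\ph-\Phi_M|/W\to0$, so we may let $b_0\to0$.

Evaluating at $v=0$, we find in both cases that
\begin{equation}\label{R}
\Big|R-\sum_{j<M}\theta^jR_j\Big|\le C^MM!\,h^M\,\Om\,(\ep/\Om)^\delta .
\end{equation}
This extends to every $M\ge1$ whenever $h\le h_0$: apply it with
$\lfloor h_0/h\rfloor$ terms and bound the remaining terms by (\ref{gev}).

\step{Integration.}
Define
\[
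S_j=\int_{-\infty}^0R_j\,d\tau\quad(j\ge0),\qquad
T_j=\int_0^\infty R_j\,d\tau\quad(j\ge2),
\]
along the ray through $(x,r)$, so that $I=r-S_0$. For $k\ge1$ we have
$\int_0^\infty\Om^{-k}(\ep/\Om)^\delta d\tau\lesssim\Om(0)^{-k}$, uniformly in
$k$. By (\ref{R}), $\ln G(0)-S_0/\theta-S_1$ has a limit $K_N$ as $x\to\infty$,
and (\ref{R}) can be integrated back from there.

To find $K_N$, put $\ell(t)=\ln[\Gamma(1+t)/\Gamma(\mu+t)]$. The Laguerre form of
Selberg's integral \cite{Fb} gives
\[
\ln G(0)-\al N\ln x\to\sum_{j=0}^{N-1}\ell(j\theta),\qquad x\to\infty .
\]
Using two values of $N$ at fixed $c$, we see that $S_0-\al c\ln x$ and $S_1$ have
limits, which depend only on $c$. On the other hand $\ln G(0)$, $S_0$ and $S_1$
vanish as $x\to0$, so (\ref{R}) with $M=2$ shows that $K_N=O(\theta)$ as
$N\to\infty$ at fixed $c$. The Euler--Maclaurin formula then identifies the two
limits as $\int_0^c\ell$ and $(\ell(0)-\ell(c))/2$. Hence
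\begin{equation}\label{KN}
K_N=\sum_{j=0}^N\ell(j\theta)-\frac{\ell(0)+\ell(c)}2
-\frac1\theta\int_0^c\ell(t)\,dt .
\end{equation}
This proves our first result.

\medskip\noindent
{\it For each $\al>-1$ there are constants $C,h_0>0$ such that, for all $N\ge1$,
$\beta>0$ and $x>0$ with $h\le h_0$, and all $M\ge1$,}
\begin{equation}\label{A}
\boxed{\ \Big|\ln P_N(x)+\frac I\theta-S_1-K_N+\sum_{j=2}^M\theta^{j-1}T_j\Big|
\le C^MM!\,h^M .\ }
\end{equation}

\noindent
By (\ref{I}), $I/\theta=N[{\cal F}(x)-{\cal F}(0)]$ is the free energy cost of
the gap. Choosing $M$ proportional to $1/h$ determines $P_N(x)$ with relative
error $O(e^{-1/(C'h)})$.

\step{The hard edge.}
Let $N\to\infty$ with $\beta$ and $r$ fixed. The $\ph_j$ form normal families,
and their limits solve (\ref{rec}) with $x=0$. By uniqueness,
$R_j(x,r)\to R_j(0,r)$. The integrals converge by domination, and $K_N$ converges
because $\ell''(t)=O(t^{-2})$. Therefore {\it (\ref{A}) holds for $E_\beta(0,s)$,
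with $x=0$, $r=\beta^2s/16$, $h=(2/\beta+\sqrt s/2)^{-1}$ and $K_\infty$ in place
of $K_N$.}

To compare with (\ref{old}), let $k=\sqrt r$ be large and put $v=ku$. For
$\chi=\al a(u)/k$,
\[
J[\chi]/\al=k\{(1-u^2)a+u\}+u^2a_u+\al u^2a^2-\al ua .
\]
Take $a=a_0+a_1/k+a_2/k^2$. Regularity at $u=1$ fixes the constant at each order,
and we find
\[
a_0=\frac1{1+u},\qquad a_1=\frac{(\al-3)u-\mu}{4(1+u)^3},\qquad
J[\chi]=\al\Big(k-\frac\mu4+\frac{\al+3}{32k}\Big)+O(k^{-2}),
\]
uniformly on $\Sigma$, with $a_2=O(u^{-2})$ rational. Since $\Delta W\gtrsim k$,
(\ref{alg}) and (\ref{Kb}) give
$\|\chi-\ph_0\|\lesssim k^{-3}+\|\chi-\ph_0\|^2/k$. The norm is bounded, and
hence is $O(k^{-3})$, also for complex $\tau$. The source for $\ph_1$ is then
$-\al u/(2+2u)$, up to an error with $[\,\cdot\,]\lesssim k^{-2}$. To the same
accuracy its equation is solved by $\al/(4k^2(1+u)^2)$. By (\ref{Kb}),
\[
R_0=\al\Big(k-\frac\mu4+\frac{\al+3}{32k}\Big)+O(k^{-2}),\qquad
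R_1=\frac\al4+O(k^{-1}).
\]
Insert these into (\ref{A}) with $M=1$. For bounded $\beta$ and large
$\beta\sqrt s$ we recover (\ref{old}), with $O(s^{-1/2})$ replaced by
\begin{equation}\label{fail}
-\frac{\al(\al+3)}{2\beta^2\sqrt s}
+O\Big(\frac1{\beta^3s}+\frac1{\beta\sqrt s}\Big),
\end{equation}
uniformly in $\beta$. If $\beta\to0$ with $\beta^2\sqrt s\to t\in(0,\infty)$, the
classical formula is thus wrong by the factor $e^{-\al(\al+3)/2t}$, although the
gap probability is already as small as $\exp(-{\rm const}/\beta^3)$. The relative
error in (\ref{A}) with $M=1$ is $O(\min(\beta,s^{-1/2}))$ throughout.

\head{Summation Of The Series}
Now let $x=0$ and $\mu/2<\delta<\mu$. Write $r=e^\tau$, and let $\tau_*$ be the
value of interest. Fix $\kappa>0$, and let $z=1/\theta$ range over
$\Rea z>\kappa$. Constants may depend on $\tau_*$ and $\kappa$. We shall continue
$E_\beta(0,s)$ to these $z$, at fixed $r$, and estimate the remainder there.

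For real $\theta$, $E_\beta(0,s)$ is the probability that the diffusion
\[
dV=\sqrt2\,V\,dB+(V^2-\al V+re^{-\theta t})\,dt
\]
never explodes, in the limit where its starting point $v$ tends to $0$. This is
the passage time formula of \cite{RR}, in the form given in Section 2 of
\cite{RRZ}, whose process $q$ is related to ours by
$V_t=\theta se^{-\theta t}/4q(\theta t)$. The backward equation is
\[
\theta\dot F=LF,\qquad L=v^2\partial_v^2+(v^2-\al v+r)\partial_v
=e^{-v}({\cal H}-r)e^v .
\]
Its approximate solutions are
\[
F_M=\exp\Big(-zI-v+\int_0^v\Phi_M+\sum_{j=1}^{M-1}\theta^{j-1}S_j\Big),\qquad
\theta\dot F_M-LF_M=U_MF_M .
\]
We take $M=1$ or $M|\theta|\le h_1$, and we may put $e_M=(C_1|\theta|)^MM!$ in
(\ref{res}).

\step{An evolution for complex $\theta$.}
The energy estimate below gives no direct control at $v=0$. We therefore arrange
to finish with a short step of ordinary diffusion. Let $t_0>0$ be small and
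$q_t=e^{\theta(t-t_0)}$. Starting from $Y(v,\tau_s)=F_1(q_0v,\tau_s+\ln q_0)$,
solve in succession
\begin{align}
\theta\dot Y&=LY+(q_0-1)v^2Y',&&\tau_s<\tau<\tau_*,\label{st1}\\
\partial_tY&=LY+\{(q_t-1)v^2+\theta v\}Y',&&0<t<t_0,\quad\tau=\tau_* .\label{st2}
\end{align}
These are the equations that $\theta\dot F=LF$ imposes on $F(q_0v,\tau+\ln q_0)$
and on $F(q_tv,\tau_*+\ln q_t)$. For small $t_0$ the rescaled arguments stay in
the region where (\ref{res}) holds.

Let $|\cdot|_m$ be the norm of $L^2(m\,dv)$, where $m=v^{-\al-2}e^{v-r/v}$. The
operator $-L$ is symmetric there, with form ${\cal E}(Y)=|vY'|_m^2$. Since
$e^{-v}g$ is a positive eigenfunction, ${\cal E}(Y)\ge\dot I\,|Y|_m^2$. Put
$Q=r/v=-\dot m/m$, $\eta=\ln v$ and $u=(vm)^{1/2}Y$. Integration by parts gives
\[
{\cal E}(Y)+|Q^{1/2}Y|_m^2=\int\Big\{|u_\eta|^2
+\Big(\frac{(v+Q-\mu)^2}4+\frac{v+Q}2\Big)|u|^2\Big\}d\eta .
\]
The coefficient of $|u|^2$ is comparable to $(1+v+Q)^2$. So this expression
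controls $|vY|_m^2$, and in terms of $u$ the form domain does not depend on
$\tau$.

Since $|z(q_0-1)|\le2t_0$, the last term of (\ref{st1}) is a small form
perturbation. Both equations therefore have bounded forms that satisfy a
G\aa rding inequality. By Lions' theorem \cite{Li} they have unique variational
solutions, and these depend holomorphically on $\theta$.

For real $\theta$, the solution is the limit of the Dirichlet solutions on
$(1/n,n)$. Its final value is thus the expectation of $F_1$ along $V$, killed at
explosion. As $\tau_s\to-\infty$, $F_1$ tends uniformly to
$e^{-v}g^0(v)/\Gamma(\mu)$, by (\ref{small}), and this function equals $1$ at
$v=0$. The probability that $V_T$ is finite and exceeds a given level tends to
zero as $T\to\infty$, because from above that level the process explodes within
unit time with probability bounded below. So the final value of $Y$ tends to the
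probability of never exploding.

\step{The remainder.}
Let $D$ be the difference between $Y$ and the correspondingly rescaled $F_M$.
During (\ref{st1}), write
$(\Rea z){\cal E}=\kappa{\cal E}+(\Rea z-\kappa){\cal E}$. The first part and the
decrease of $m$ absorb the perturbation, and we obtain
\[
\frac d{d\tau}|D|_m\le-(\Rea z-\kappa)\dot I\,|D|_m+|zU_MF_M|_m .
\]
By (\ref{apr}) and (\ref{res}), the rescaled functions satisfy
$|F_M|\lesssim|e^{-zI}|e^{-3v/4}$ and $|U_M|\lesssim\omega e_M\Delta W$. Since
$2\delta>\mu$, the integral
$\int_0^1(r+v)^{2\delta}v^{-\mu-1}e^{-r/v}dv$ stays bounded as $r\to0$. The last
term is therefore $O(\omega e_M|ze^{-zI}|)$, and $\omega$ is integrable at
$\tau=-\infty$.

The initial value of $|D|_m$ is zero if $M=1$. Otherwise it is
$O(\omega+r^{\delta-\mu/2})$, by (\ref{gev}), and it tends to zero as
$\tau_s\to-\infty$. Gronwall's inequality, applied to both stages, now shows that
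throughout (\ref{st2})
\[
|D|_m\lesssim{\cal B}:=e_M|ze^{-zI(\tau_*)}|+o(1).
\]
The term $o(1)$ refers to $\tau_s\to-\infty$ at fixed $\theta$, and is absent
when $M=1$.

We convert this into a pointwise bound. During (\ref{st2}), on each unit interval
of $\eta$ with $v\le1$, the function $(vm)^{1/2}D$ solves a heat equation whose
lower order coefficients are $O(v^{-2})$. Interior estimates give
\begin{equation}\label{crude}
|D|\lesssim{\cal B}\,v^{-C}e^{r/2v},\qquad0<v\le1,\quad t_0/2\le t\le t_0 .
\end{equation}
In this region the drift is $r+v\,n(v,t)$, with $n$ complex and bounded. Separating
the modulus and the phase of $D$ gives, wherever $D\ne0$,
\[
\partial_t|D|\le v^2|D|''+(r+v\Rea n)|D|'+C|D|+C{\cal B}.
\]
Put $t'=t-t_0/2$. For $a>0$, $\gamma\ge0$ and $a+\gamma<r$, the function
\[
{\cal B}\exp\Big(\frac a{v+\gamma t'}+C't'\Big)
\]
is a strict supersolution when $C'$ is large. Indeed, with $w=v+\gamma t'$, the
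required inequality follows from $a(r-a-\gamma)w^{-2}+C'>C(1+w^{-1})$.

Use a large multiple of the choice $(a,\gamma)=(2r/3,r/6)$. By (\ref{crude}) it
dominates $|D|$ at $t'=0$ and at $v=1$. Add an arbitrarily small multiple of the
choice $(3r/4,0)$, which dominates $|D|$ as $v\to0$. The maximum principle then
gives $|D(v,t_0)|\lesssim{\cal B}$ for all $0<v\le1$.

For $M=1$ this shows that the holomorphic functions $z\mapsto Y(v,t_0)$ are
locally uniformly bounded. They converge for real $z$, first as
$\tau_s\to-\infty$ and then as $v\to0$. By Vitali's theorem they converge on
$\Rea z>\kappa$, to a holomorphic continuation $E$ of $E_\beta(0,s)$. It satisfies
\begin{equation}\label{cplx}
\Big|e^{zI}E-\exp\sum_{j=1}^{M-1}\theta^{j-1}S_j\Big|\le C^MM!\,|\theta|^{M-1}.
\end{equation}
In particular $e^{zI}E$ is bounded.

\step{The sum.}
Define $A_n(r)$ and $B(\zeta,r)$ by
\[
\sum_{n\ge0}A_n\theta^n=\exp\sum_{j\ge1}\theta^{j-1}S_j,\qquad
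B(\zeta,r)=\sum_{n\ge0}A_n\frac{\zeta^n}{n!}.
\]
The exponential in (\ref{cplx}) is bounded on $|\theta|\le h_1/M$, and its first
Taylor coefficients are $A_0,\dots,A_{M-2}$. Cauchy's estimate gives
$|A_n|\le C^{n+1}n!$ and
\[
\Big|e^{zI}E-\sum_{j<n}A_j\theta^j\Big|\le C^{n+1}n!\,|\theta|^n
\]
when $(n+1)|\theta|\le h_1/2$. For the remaining $n$ the same bound follows from
the boundedness of $e^{zI}E$.

The Nevanlinna--Sokal theorem \cite{So} states that a function holomorphic in
$\Rea(1/\theta)>\kappa$, and obeying these bounds there for all $n$, is the
Laplace transform of its Borel series. That series continues analytically along
the positive axis and is $O(e^{\kappa\zeta})$ there. As $\kappa>0$ was arbitrary,
we have proved our second result.

\medskip\noindent
{\it For every $\al>-1$ and $r>0$, the series $B(\zeta,r)$ converges near
$\zeta=0$, continues analytically along $[0,\infty)$, and grows more slowly than
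any exponential. For every $\beta>0$ and $s>0$,}
\begin{equation}\label{B}
\boxed{\ E_\beta(0,s)=\frac2\beta\,e^{-2I(r)/\beta}
\int_0^\infty e^{-2\zeta/\beta}B(\zeta,r)\,d\zeta,\qquad r=\frac{\beta^2s}{16}.\ }
\end{equation}

As an illustration take $\al=1$. Then $G$ is linear in $v$, and (\ref{pde})
reduces at the hard edge to $\theta\dot R+R^2+(1-\theta)R=r$. Thus
$R_0=(\sqrt{1+4r}-1)/2$, and the exact solution is
$E_\beta=e^{-\beta s/8}{}_0F_1(2/\beta;s/4)$, as in \cite{Fo}. At $\beta=2$ this
is $e^{-s/4}I_0(\sqrt s)$, with $I_0$ the modified Bessel function. Its expansion
in $s^{-1/2}$ has a Borel singularity on the positive axis. The summability in
(\ref{B}) therefore depends on expanding about the fluid with its entropy
included, and is lost in the usual large $s$ series.

\head{Conclusion}
The Coulomb fluid with entropy supplies the first term of an expansion that holds
uniformly in the number of levels, the temperature and the length of the gap. At
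the hard edge, this term and its corrections determine the spacing distribution
completely, including the contributions that are exponentially small in $\sqrt s$.

We have kept $\al$ fixed, and have proved summability only in the hard edge
limit. Allowing $\al$ to grow would connect (\ref{A}) with the soft edge, but
requires new estimates for ${\cal K}$. The $q$-Laguerre problem raised in
\cite{CM} also lies outside the present method.

\end{document}
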